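\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}
\def \Z {\mathbb{Z}}
\def \R {\mathbb{R}}
\def \z {{\bf z}}
\def \y {{\bf y}}

\begin{document}
\begin{LARGE}
\centerline{\bf Signatures and directions}
\centerline{\bf of best simultaneous approximations}
\end{LARGE}
\vskip+1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

We prove Moshchevitin's conjecture that Euclidean best simultaneous approximations can have any prescribed sequence of signatures. The same holds for every strictly monotone norm in every dimension $n\ge 2$. We also show that all the Euclidean error vectors can lie in an acute sector of the plane, and that the classical bound $\pi/3$ for the angle between consecutive errors is sharp as $n\to\infty$.
\vskip+1.0cm

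{\bf 1. The theorem of Rogers, S\'os and Szekeres.}\,\,
Let $f$ be a norm on $\R^n$, $n\ge 2$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product. For $\alpha\in\R^n$ and $\z=(q,p)\in\Z\times\Z^n$ put
$$
\xi_\alpha(\z)=q\alpha-p .
$$
A point $\z$ with $q\ge1$ is an {\it $f$-best approximation} to $\alpha$ if $f(\xi_\alpha(\z))\le f(\xi_\alpha(\z'))$ for all integer points $\z'=(q',p')$ with $1\le q'\le q$, the inequality being strict when $q'<q$. For $\alpha\notin\mathbb{Q}^n$ we take one best approximation for each denominator that occurs. This gives a sequence $\z_\nu=(q_\nu,p_\nu)$ with $1=q_1<q_2<\dots$ The {\it errors} and their {\it directions} are
$$
\xi_\nu=\xi_\alpha(\z_\nu),\qquad \Xi_\nu=\xi_\nu/f(\xi_\nu).
$$
The {\it signature} of a vector with non-zero coordinates is the element of $\{+1,-1\}^n$ formed by their signs.

Part (i) of the next theorem is due to C.A.~Rogers \cite{R}, and part (ii) to V.T.~S\'os and G.~Szekeres \cite{SS}.

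{\bf Theorem 1.}\,\,{\it Let $f$ be the sup-norm.

{\rm (i)} If the coordinates of $\alpha$ are irrational, then $\xi_\nu$ and $\xi_{\nu+1}$ never have the same signature.

{\rm (ii)} Every sequence $\sigma_\nu\in\{+1,-1\}^n$ with $\sigma_{\nu+1}\ne\sigma_\nu$ for all $\nu$ is the sequence of signatures of the errors of some $\alpha$.}

The restriction in (i) has a simple source. For any norm one has $f(\xi_\alpha(\z))\ge f(\xi_\nu)$ when $1\le q<q_{\nu+1}$. In particular $f(\xi_\nu-\xi_{\nu+1})\ge f(\xi_\nu)$. For the Euclidean norm this reads
\begin{equation}\label{angle}
\langle\Xi_\nu,\Xi_{\nu+1}\rangle\le\frac{|\xi_{\nu+1}|}{2|\xi_\nu|}<\frac12 ,
\end{equation}
so consecutive errors form an angle greater than $\pi/3$.

Other norms were studied by N.G.~Moshchevitin (see \cite{M1} and \cite[Section 2]{M2}). He showed that a sequence of directions can be realized asymptotically if it satisfies an illumination condition, and he found a special norm in the plane for which a constant sequence of signatures occurs. In \cite[Section 2.11]{M2} he raised the problem of finding a norm for which {\it every} sequence of signatures occurs, and conjectured that the Euclidean norm has this property.

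For the Euclidean norm, illumination means that consecutive directions form an obtuse angle. Two vectors with the same signature form an acute angle. So that method does not produce even one repetition of a signature. Here we prove the conjecture, and then study how far below $\pi/2$ the angles can go.

\vskip+0.3cm
{\bf 2. Results.}\,\,
We call $\alpha$ {\it totally irrational} if $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Z$. We call $f$ {\it strictly monotone} if $f(x)<f(y)$ whenever $|x_j|\le|y_j|$ for all $j$ and $|x_j|<|y_j|$ for some $j$. By continuity, the inequalities $|x_j|\le |y_j|$ alone then give $f(x)\le f(y)$.

{\bf Theorem 2.}\,\,{\it Let $f$ be a strictly monotone norm on $\R^n$, $n\ge2$, for instance the Euclidean norm. Let $\sigma_1,\sigma_2,\dots$ be any sequence in $\{+1,-1\}^n$. Then there are continuum many totally irrational $\alpha\in\R^n$ such that $\xi_\nu$ has signature $\sigma_\nu$ for every $\nu\ge1$.}

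Thus among the $\ell_p$-norms, $1\le p\le\infty$, only the sup-norm restricts the signatures.

In the remaining theorems the norm is Euclidean. A vector $\alpha\in\R^2$ is {\it badly approximable} if $q|q\alpha-p|^2$ is bounded away from zero for $q\ge1$, $p\in\Z^2$. An equivalent condition is $\inf_\nu q_\nu|\xi_\nu|^2>0$.

{\bf Theorem 3.}\,\,{\it Let $0<\delta\le10^{-6}$, and let $\theta_1,\theta_2,\dots$ be unit vectors in $\R^2$ with
$$
-\tfrac12\le\langle\theta_\nu,\theta_{\nu+1}\rangle\le\delta\qquad(\nu\ge1).
$$
Then there is a totally irrational, badly approximable $\alpha\in\R^2$ such that
$$
|\Xi_\nu-\theta_\nu|\le10^6\delta^2\qquad(\nu\ge1).
$$}

The point is that the loss is quadratic in $\delta$. Take $\delta=10^{-7}=\sin2\varphi$ with $0<\varphi<\pi/4$. Let $\theta_\nu$ be alternately $(\pm\cos\varphi,\pm\sin\varphi)$ and $(\pm\sin\varphi,\pm\cos\varphi)$, with arbitrary signs. We see that in the plane every sequence of signatures occurs with $\alpha$ badly approximable and with the directions bounded away from the axes. If all signs are $+$, then {\it all the errors lie in one sector of angle less than $\pi/2$}. So the illumination condition is not necessary, even asymptotically.

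The next theorem shows that bad approximability is forced in the last example.

{\bf Theorem 4.}\,\,{\it Let $\alpha\in\R^2\setminus\mathbb{Q}^2$ satisfy $\liminf_{\nu\to\infty}\langle\Xi_\nu,\Xi_{\nu+1}\rangle>0$. Then $\alpha$ is badly approximable.}

In large dimension the angles can be much smaller.

{\bf Theorem 5.}\,\,{\it For every sufficiently large $n$ there is a totally irrational $\alpha\in\R^n$ such that
$$
\langle\Xi_\kappa,\Xi_\nu\rangle\ge\frac12-\frac{21\log n}{n}
$$
for all sufficiently large $\kappa$ and $\nu$.}

By Theorem 5 and (\ref{angle}), the infimum over $\alpha$ of the angular diameter of the set of limit points of $(\Xi_\nu)$ tends to $\pi/3$ as $n\to\infty$. We do not determine this infimum for any fixed $n$.

\vskip+0.3cm
{\bf 3. Chains of integer points.}\,\,
As in \cite{SS,M1}, we construct the best approximations one after another and obtain $\alpha$ as a limit. We describe the steps by means of the lattices $\Lambda(\z)$ used by Y.~Cheung and N.~Chevallier \cite{C,CC}. Lemma 1 below is a variant of the standard criteria for such constructions. The new difficulty comes from (\ref{angle}): after an acute angle the next error cannot be taken arbitrarily small.

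Let $\z=(q,p)$ be primitive, $q\ge1$, and put $a=p/q$. The map $\xi_a$ has kernel $\Z\z$ on $\Z^{n+1}$. Its image
$$
\Lambda(\z)=\Z^n+\Z a
$$
is a lattice of determinant $1/q$. To make a {\it step} from $\z$, we choose a primitive vector $w\in\Lambda(\z)$, and then an integer point $\z'=(q',p')$ with
$$
\xi_a(\z')=-w,\qquad q'\ge1 .
$$
For a given $w$, the possible values of $q'/q$ form an infinite arithmetic progression with difference $1$. The points $\z,\z'$ are a basis of the lattice of integer points in their plane. In particular $\z'$ is primitive.

A {\it chain} is a sequence of points $\z_\nu=(q_\nu,p_\nu)$ obtained by successive steps with vectors $w_\nu\in\Lambda(\z_\nu)$. For a chain we put
$$
a_\nu=\frac{p_\nu}{q_\nu},\qquad
\Delta_\nu=a_{\nu+1}-a_\nu=\frac{w_\nu}{q_{\nu+1}},\qquad
\mu_\nu=\frac{q_\nu}{q_{\nu+1}},
$$
$$
g_\nu=\xi_{a_{\nu+1}}(\z_\nu)=q_\nu\Delta_\nu=\mu_\nu w_\nu,\qquad
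r_\nu=f(g_\nu),\qquad u_\nu=\frac{w_\nu}{f(w_\nu)} .
$$
Note that $g_\nu$ is a primitive vector of $\Lambda(\z_{\nu+1})$. Let $h_\nu>0$ be the $f$-distance from the line $\R w_\nu$ to the set $\Lambda(\z_\nu)\setminus\Z w_\nu$. It does not depend on the choice of $q_{\nu+1}$.

{\bf Lemma 1.}\,\,{\it Suppose that a chain with $q_1=1$ satisfies
\begin{equation}\label{cond}
\mu_\nu\le\tfrac13,\qquad r_{\nu+1}\le\tfrac14r_\nu,\qquad r_\nu\le\tfrac12h_\nu
\end{equation}
for all $\nu$. Then $a_\nu$ tends to a limit $\alpha$. With $v_\nu=\xi_\alpha(\z_\nu)/r_\nu$ one has
\begin{equation}\label{tail}
f(\alpha-a_\nu)\le2f(\Delta_\nu),\qquad f(v_\nu-u_\nu)\le\tfrac13\mu_\nu .
\end{equation}
If in addition
\begin{equation}\label{tie}
f\big(\xi_\alpha(\z_\nu)-\xi_\alpha(\z_{\nu+1})\big)>f\big(\xi_\alpha(\z_\nu)\big)
\end{equation}
for all $\nu$, then the chain consists of all the $f$-best approximations to $\alpha$.}

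{\bf Proof of Lemma 1.}\,\,
By (\ref{cond}) we have $f(\Delta_{\nu+1})\le f(\Delta_\nu)/12$. So the limit exists, and $f(\alpha-a_\nu)\le\frac{12}{11}f(\Delta_\nu)$. Hence
\begin{equation}\label{eta}
q_{\nu+1}f(\alpha-a_{\nu+1})\le\tfrac{12}{11}r_{\nu+1}\le\tfrac13r_\nu .
\end{equation}
As $v_\nu-u_\nu=q_\nu(\alpha-a_{\nu+1})/r_\nu$, we get (\ref{tail}).

Let $\z=(q,p)$ be an integer point with $1\le q<q_{\nu+1}$, different from $\z_\nu$ and $\z_{\nu+1}-\z_\nu$. We claim that the vector
$$
\xi_{a_{\nu+1}}(\z)=\xi_{a_\nu}(\z)+q\Delta_\nu
$$
has norm at least $2r_\nu$. If $\z$ is outside the plane of $\z_\nu,\z_{\nu+1}$, the norm is at least $h_\nu$. Otherwise $\z=s\z_\nu+t\z_{\nu+1}$ with integers $s,t$, and the vector equals $sg_\nu$. Our assumptions on $\z$ exclude $s=0,\pm1$, and the claim follows. Now (\ref{eta}) gives
$$
f(\xi_\alpha(\z))\ge\tfrac53r_\nu>\tfrac43r_\nu\ge f(\xi_\alpha(\z_\nu)).
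$$
The point $\z_{\nu+1}-\z_\nu$ is covered by (\ref{tie}). So for each $\nu$ the minimum of $f(\xi_\alpha(\z))$ over $1\le q<q_{\nu+1}$ is attained only at $\z_\nu$. This proves the lemma.

{\bf Lemma 2.}\,\,{\it Let $\z_\nu$ be a chain with $\xi_\alpha(\z_\nu)\to0$. Suppose that for each non-zero $N\in\Z^n$ there are infinitely many $\nu$ with $\langle N,w_\nu\rangle\ne0$. Then $\alpha$ is totally irrational.}

{\bf Proof of Lemma 2.}\,\,
If $\langle N,\alpha\rangle\in\Z$, then the integers $\langle N,\xi_\alpha(\z_\nu)\rangle$ tend to zero. So for all large $\nu$ we have $\langle N,a_\nu\rangle=\langle N,\alpha\rangle$, and therefore $\langle N,w_\nu\rangle=0$. Hence $N=0$.

We shall also use the elementary inequality
\begin{equation}\label{norm}
f\big(x/f(x)-y\big)\le2f(x-y)\qquad(x\ne0,\ f(y)=1).
\end{equation}

\vskip+0.3cm
{\bf 4. Proof of Theorem 2.}\,\,
We start with $\z_1=(1,0,\dots,0)$ and construct a chain satisfying (\ref{cond}). Along the way we make sure that its limit $\alpha$ satisfies (\ref{tie}) and that $\alpha-a_\nu$ has signature $\sigma_\nu$.

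A {\it run} is a maximal interval of indices on which $\sigma_\nu$ is constant. We treat the runs in turn. For every $\nu$ in a finite run, $w_\nu$ will have signature $\sigma_\nu$. To each finite run we attach a non-zero vector $N\in\Z^n$. If there are infinitely many runs, we use every such vector infinitely often.

Consider a run with first index $s$ and signature $\sigma$, and suppose that $\z_1,\dots,\z_s$ are chosen. Let $O$ be the open orthant of signature $\sigma$. Let $b_j$ be the vector with $f(b_j)=1$ on the edge of $O$ which lies in the $j$-th axis. Fix a coordinate $i$ in which $\sigma$ differs from $\sigma_{s-1}$ (any $i$ if $s=1$).

{\bf 1$^0$.} {\it The first step of a run.} We claim that there is $\varepsilon_0>0$ with the following property. Let $f(u_s-b_i)\le\varepsilon_0$, and let $q_{s+1}$ be large enough in terms of $w_s$ and the earlier choices. Then the upper bounds for $\mu_s$ and $r_s$ in (\ref{cond}) hold. Moreover, if $s>1$, then for every continuation satisfying (\ref{cond}) the vector $\alpha-a_{s-1}$ has signature $\sigma_{s-1}$, and (\ref{tie}) holds for $\nu=s-1$.

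Indeed, let $q_{s+1}\to\infty$ with $w_s$ fixed. Then $\mu_s$, $r_s$ and $\Delta_s$ tend to zero, which gives the first assertion. Let $s>1$. By (\ref{tail}) we have $v_{s-1}\to u_{s-1}$ and $v_s\to u_s$, uniformly over all continuations. This gives the assertion on the signature.

The $i$-th coordinates of $u_{s-1}$ and $b_i$ have opposite signs. Choose $t>0$ so that the $i$-th coordinate of $u_{s-1}+tb_i$ vanishes. Then $f(u_{s-1}+tb_i)<f(u_{s-1})$. So for small $\varepsilon_0$ and large $q_{s+1}$ the convex function $F(x)=f(v_{s-1}+xv_s)$ satisfies $F(t)<F(0)$. Hence $F(x)>F(0)$ for all $x<0$. The value $x=-r_s/r_{s-1}$ gives (\ref{tie}).

{\bf 2$^0$.} {\it An infinite run.} For $k\ge0$ let $w_{s+k}$ be the primitive vector of $\Lambda(\z_{s+k})$ on the ray of $b_{i+k}$, the index $i+k$ being taken modulo $n$. It exists because the lattice contains $\Z^n$. We choose $q_{s+1}$ as in 1$^0$, and all later denominators so large that (\ref{cond}) holds.

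For $\nu\ge s$, inequality (\ref{tie}) with $a_{\nu+2}$ in place of $\alpha$ reads
$$
f\big(q_\nu\Delta_\nu-(q_{\nu+1}-q_\nu)\Delta_{\nu+1}\big)>f\big(q_\nu\Delta_\nu+q_\nu\Delta_{\nu+1}\big).
$$
This is true, since $\Delta_\nu$ and $\Delta_{\nu+1}$ lie on different axes and $q_{\nu+1}\ge3q_\nu$. We take $q_{\nu+3}$ so large that (\ref{tie}) holds on the whole ball $f(\alpha-a_{\nu+2})\le2f(\Delta_{\nu+2})$. By (\ref{tail}) this ball contains the limit. Finally $\alpha-a_\nu=\Delta_\nu+\Delta_{\nu+1}+\dots$ lies in $O$, because every edge of $O$ is used.

{\bf 3$^0$.} {\it A finite run of length $L$.} To simplify the notation we shift the indices so that the run is $0,1,\dots,L-1$. Fix $j\ne i$. Put $\beta_k=b_i$ for even $k$ and $\beta_k=b_j$ for odd $k$. The direction $u_k$ will be close to $\beta_k$.

For each $\tau\in(0,1]$ there is $\varepsilon(\tau)\in(0,1/4]$ with the following property. If $v$ and $v'$ are within $f$-distance $\varepsilon(\tau)$ of $b_i$ and $b_j$, in either order, then
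\begin{equation}\label{near}
f(v-\rho v')>f(v)\quad(\tau\le\rho\le1),\qquad f(v-xv')\ge\tfrac12\quad(x\in\R).
\end{equation}
The first inequality follows from strict monotonicity and compactness. The second holds for any distance up to $1/4$, because $f(b_i-xb_j)$ and $f(b_j-xb_i)$ are at least $\max(1,|x|)$.

We define parameters backwards from the end of the run:
$$
\tau_{L-1}=\tfrac18,\qquad \tau_{k-1}=\min\left(\tfrac12\tau_k,\tfrac13\varepsilon(\tau_k)\right)\quad(k=L-1,\dots,1).
$$
Rational directions are dense, so there is a primitive $w_0\in\Lambda(\z_0)\cap O$ with
$$
f(u_0-b_i)\le\min(\varepsilon_0,\tau_0),\qquad\langle N,w_0\rangle\ne0 .
$$
If $L=1$, we just choose $q_1$ as in 1$^0$. Let $L\ge2$.

Take $d\in O$ of rational direction with $f(d)=1$ and $f(d-b_j)\le\tau_0/2$. The vectors $w_0$ and $d$ span a rational plane $E$. The lattice
$$
\Gamma=\{\z\in\Z^{n+1}:\ \xi_{a_0}(\z)\in E\}
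$$
has rank $3$. Let $H>0$ be the $f$-distance from $E$ to $\Lambda(\z_0)\setminus E$, with $H=\infty$ if $n=2$. Choose $\y\in\Gamma$ so that $w_0$ and $\xi_{a_0}(\y)$ form a basis of $\Lambda(\z_0)\cap E$, and so that $\xi_{a_0}(\y)\in\lambda d+\R w_0$ with $\lambda>0$. Now take $q_1$ so large that 1$^0$ applies and
$$
\mu_0\le\tau_0,\qquad r_0\le H,\qquad r_0\le\tfrac14\lambda\tau_0 .
$$
The points $\z_0,\z_1,\y$ form a basis of $\Gamma$, and $\xi_{a_1}(\y)\in\lambda d+\R g_0$. After adding a multiple of $\z_0$ to $\y$ we may put
$$
w_1=\xi_{a_1}(\y)=\lambda d+xg_0,\qquad 0\le x<1 .
$$
For $2\le k\le L-1$ we put
\begin{equation}\label{rec}
w_k=\xi_{a_k}(\z_{k-2})=g_{k-2}+\mu_{k-2}g_{k-1},
\end{equation}
so that $\z_{k+1}\in-\z_{k-2}+\Z\z_k$. Whatever denominators are chosen, all the $w_k$ lie in $O\cap E$, and $\z_{k-1},\z_k,\z_{k+1}$ is a basis of $\Gamma$ for $1\le k\le L-1$. In particular each $w_k$ is primitive.

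We choose $q_2,\dots,q_L$ in turn so that
\begin{equation}\label{ratio}
\tau_k\le r_k/r_{k-1}\le2\tau_k,\qquad\mu_k\le\tau_{k-1}\qquad(1\le k\le L-1).
\end{equation}
To see that this is possible, note that monotonicity gives $f(w_1)\ge\lambda$, and $f(w_k)\ge r_{k-2}$ for $k\ge2$. In both cases $f(w_k)\ge r_{k-1}/(2\tau_{k-1})$. Hence
$$
X=\frac{f(w_k)}{2\tau_kr_{k-1}}\ge\frac{2}{\tau_{k-1}},
$$
and it suffices to take $q_{k+1}/q_k\in[X,2X]$.

Next we estimate the directions. By (\ref{norm}) we have $f(u_1-d)\le2r_0/\lambda$, so $f(u_1-b_j)\le\tau_0$. For $k\ge2$, formulas (\ref{norm}), (\ref{rec}) and (\ref{ratio}) give
$$
f(u_k-u_{k-2})\le2\mu_{k-2}\,r_{k-1}/r_{k-2}\le\tau_{k-1}.
$$
Let $1\le k\le L-1$. As $\tau_0+\dots+\tau_{k-1}\le2\tau_{k-1}$, the vectors $u_{k-1},u_k$ are within $2\tau_{k-1}$ of $\beta_{k-1},\beta_k$. So (\ref{near}) applies to them.

The lattice $\Lambda(\z_k)\cap E$ has the basis $g_{k-1},w_k$. The other points of $\Lambda(\z_k)$ are at distance at least $H$ from $E$, since $a_k-a_0\in E$. By the second inequality in (\ref{near}),
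$$
h_k\ge\min\left(H,\tfrac12r_{k-1}\right)\ge2r_k .
$$
Thus (\ref{cond}) holds throughout the run. By (\ref{tail}), for any continuation satisfying (\ref{cond}) the vectors $v_{k-1},v_k$ are within $3\tau_{k-1}\le\varepsilon(\tau_k)$ of $\beta_{k-1},\beta_k$. The first inequality in (\ref{near}), with $\rho=r_k/r_{k-1}$, now gives (\ref{tie}) for $\nu=k-1$.

For every $L\ge1$, the first step of the next run gives (\ref{tie}) for $\nu=L-1$, and also $\alpha-a_{L-1}\in O$. All the $\Delta_k$ of the present run lie in $O$. So $\alpha-a_k\in O$ for $0\le k\le L-1$, and the run is complete.

By Lemma 1 the resulting chain is the sequence of best approximations to $\alpha$, and the errors have the required signatures. Lemma 2 applies either by the choice of the vectors $N$, or because an infinite run uses every axis infinitely often. At infinitely many steps the denominator was only required to be large. So there are continuum many chains, and different chains give different $\alpha$. Theorem 2 is proved.

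\vskip+0.3cm
{\bf 5. Proof of Theorem 3.}\,\,
Put $M=\lfloor1/(100\delta)\rfloor\ge10^4$. Starting from $\z_1=(1,0,0)$ we construct a chain with
\begin{equation}\label{plane}
|u_\nu-\theta_\nu|\le\frac{44}{M^2},\qquad\mu_\nu\le\frac1{M^2},\qquad r_\nu\le\frac{h_\nu}{2}\qquad(\nu\ge1),
\end{equation}
\begin{equation}\label{plane2}
\frac1{16M}\le\frac{r_\nu}{r_{\nu-1}}\le\frac1{8M}\qquad(\nu\ge2).
\end{equation}
By the first condition, the angles which $u_\nu$ forms with $\theta_{\nu+1}$ and with $u_{\nu+1}$ have sines greater than $4/5$. So $\Lambda(\z_{\nu+1})$ has a basis of the form
$$
g_\nu,\qquad\ell_\nu\theta_{\nu+1}-s_\nu g_\nu,\qquad\ell_\nu>0,
$$
where $s_\nu$ is determined modulo $1$. We use the choice of $q_{\nu+1}$ to place $s_\nu$ in the interval
$$
J=\left[\frac{11}{2M},\frac{11}{M}\right].
$$

{\bf Lemma 3.}\,\,{\it Let $w_\nu$ satisfy the first condition in {\rm(\ref{plane})}. Then $\ell_\nu\ge h_\nu$. Suppose further that $w_\nu$ and a primitive vector $g\in\Lambda(\z_\nu)$ generate a sublattice of index $m\ge M$, and that $|w_\nu|\ge(m-1)|g|$. Then among any $m$ consecutive possible values of $q_{\nu+1}$ there is one for which $s_\nu\in J$ modulo $1$.}

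{\bf Proof of Lemma 3.}\,\,
Complete $w_\nu$ to a basis of $\Lambda(\z_\nu)$ by a vector
$$
w^*=\ell\theta_{\nu+1}-\gamma w_\nu=\xi_{a_\nu}(\z^*),\qquad\ell>0,\quad\z^*=(q^*,p^*).
$$
Clearly $\ell\ge h_\nu$. The points $\z_\nu,\z_{\nu+1},\z^*$ form a basis of $\Z^3$. So $\Lambda(\z_{\nu+1})$ is generated by $g_\nu$ and
$$
w^*+q^*\Delta_\nu=\ell\theta_{\nu+1}-\frac{\gamma q_{\nu+1}-q^*}{q_\nu}\,g_\nu .
$$
Hence $\ell_\nu=\ell$, and passing to the next value of $q_{\nu+1}$ adds $\gamma$ to $s_\nu$.

For some integer $b$ coprime to $m$ we have
$$
\pm g=bw_\nu+mw^*=(b-m\gamma)w_\nu+m\ell\theta_{\nu+1}.
$$
Taking distances to the line $\R\theta_{\nu+1}$, we get $\frac45|b-m\gamma||w_\nu|\le|g|$. So $|\gamma-b/m|\le2/m^2$. Therefore $m$ consecutive values of $s_\nu$ differ by less than $2/m$ from the $m$ points of a coset of $\frac1m\Z$ in $\R/\Z$. Every closed interval of length $5/m$ contains one of these values modulo $1$, and $J$ is longer than $5/m$. This proves the lemma.

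{\bf 1$^0$.} {\it The first step.} Choose a primitive $w_1\in\Z^2$ with $|u_1-\theta_1|\le44/M^2$ and with sup-norm $m\ge M$. Lemma 3 applies with $g$ equal to one of the two standard basis vectors. So we can take $q_2$ with $s_1\in J$, and so large that (\ref{plane}) holds for $\nu=1$.

{\bf 2$^0$.} {\it The step $\nu\ge2$.} Write $g,\ell,s$ for $g_{\nu-1},\ell_{\nu-1},s_{\nu-1}$. We know that $s\in J$ and $|g|=r_{\nu-1}\le\ell$. Choose an integer $m\in[11/s,11/s+2]$ not divisible by $11$. Then
$$
M\le m\le3M,\qquad|11-ms|\le22/M .
$$
The vector
$$
w_\nu=m(\ell\theta_\nu-sg)+11g=m\ell\theta_\nu+(11-ms)g
$$
is primitive in $\Lambda(\z_\nu)$, and together with $g$ it generates a sublattice of index $m$. We have $|w_\nu|\ge(m-1)|g|$, and (\ref{norm}) gives $|u_\nu-\theta_\nu|\le44/M^2$. The distance from $g$ to $\R w_\nu$ equals $mh_\nu$ and lies between $\frac45r_{\nu-1}$ and $r_{\nu-1}$. So
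\begin{equation}\label{h}
\frac{r_{\nu-1}}{4M}\le h_\nu\le\frac{r_{\nu-1}}{M}.
\end{equation}
Condition (\ref{plane2}) means that $q_{\nu+1}/q_\nu\in[X,2X]$, where
$$
X=8M|w_\nu|/r_{\nu-1}\ge8M(m-1)\ge\max(M^2,m).
$$
By Lemma 3 we can satisfy it with $s_\nu\in J$. The last two conditions in (\ref{plane}) then follow from $X\ge M^2$ and from (\ref{h}).

{\bf 3$^0$.} {\it The limit.} The chain satisfies (\ref{cond}), so (\ref{tail}) gives $|v_\nu-\theta_\nu|\le45/M^2$. Hence
$$
\langle v_\nu,v_{\nu+1}\rangle\le\delta+\frac{100}{M^2}\le\frac1{50M}<\frac{|v_{\nu+1}|^2}{32M}\le\frac{r_{\nu+1}}{2r_\nu}|v_{\nu+1}|^2 .
$$
The inequality between the outer terms is (\ref{tie}). By Lemma 1 the $\z_\nu$ are the best approximations to $\alpha$. By (\ref{norm}),
$$
|\Xi_\nu-\theta_\nu|\le90/M^2\le10^6\delta^2 .
$$
Consecutive vectors $w_\nu$ are linearly independent, so $\alpha$ is totally irrational by Lemma 2.

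Finally, $|w_\nu|h_\nu=\det\Lambda(\z_\nu)=1/q_\nu$, that is, $q_{\nu+1}r_\nu h_\nu=1$. For $\nu\ge2$, (\ref{plane2}) and (\ref{h}) give $h_\nu\le16r_\nu$ and $r_\nu\le16Mr_{\nu+1}$. So $q_\nu r_\nu^2$ is bounded away from zero, and the same is true of $q_\nu|\xi_\nu|^2$. Theorem 3 is proved.

\vskip+0.3cm
{\bf 6. Proof of Theorem 4.}\,\,
We use the classical estimate for the determinant of three consecutive best approximations (compare \cite{J,L}). Let $\langle\Xi_\nu,\Xi_{\nu+1}\rangle\ge c>0$ for all large $\nu$. By (\ref{angle}),
\begin{equation}\label{slow}
|\xi_{\nu+1}|\ge2c|\xi_\nu| .
\end{equation}

The points $\z_\nu$ and $\z_{\nu+1}$ are not proportional. An integer point of the triangle $0,\z_\nu,\z_{\nu+1}$ other than a vertex would have $1\le q<q_{\nu+1}$ and an error shorter than $\xi_\nu$. So there is no such point, and $\z_\nu,\z_{\nu+1}$ form a basis of the integer points in their plane.

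Suppose that $\z_{\nu-1},\z_\nu,\z_{\nu+1}$ are linearly dependent for some large $\nu$. Then $\z_{\nu+1}=A\z_\nu\pm\z_{\nu-1}$ with $A\in\Z$. There are two cases.

{\bf 1$^0$.} The sign is $+$. Then $A\ge1$. As $\langle\xi_{\nu-1},\xi_\nu\rangle>0$, we get $|\xi_{\nu+1}|>|\xi_{\nu-1}|$, which is false.

{\bf 2$^0$.} The sign is $-$. Then $A\ge2$, and
$$
\langle\xi_{\nu-1},\xi_\nu\rangle=A|\xi_\nu|^2-\langle\xi_{\nu+1},\xi_\nu\rangle>|\xi_\nu|^2 .
$$
This contradicts (\ref{angle}).

So the three points are independent for all large $\nu$. Up to sign, their determinant equals the determinant with rows $(q_k,\xi_k)$, $k=\nu-1,\nu,\nu+1$. By (\ref{slow}),
$$
1\le|\det(\z_{\nu-1},\z_\nu,\z_{\nu+1})|\le3q_{\nu+1}|\xi_{\nu-1}||\xi_\nu|\le3(2c)^{-3}q_{\nu+1}|\xi_{\nu+1}|^2 .
$$
Theorem 4 is proved.

\vskip+0.3cm
{\bf 7. Proof of Theorem 5.}\,\,
In this section $n$ is large and the implied constants are absolute. Put
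$$
\rho=n^{-10/n},\qquad\varepsilon=1-\rho,\qquad c=\tfrac12-2\varepsilon .
$$
Then $\rho^n=n^{-10}$ and $1/n\le\varepsilon\le10(\log n)/n$.

Take unit vectors $\theta_1,\dots,\theta_n\in\R^n$ with $\langle\theta_i,\theta_j\rangle=c$ for $i\ne j$, such that the matrix $\Theta$ with these columns is upper triangular. For $x\in\R^n$ we have $|\Theta x|^2=(1-c)|x|^2+c(\sum x_j)^2$. So any vectors $\theta'_j$ with $|\theta_j'-\theta_j|\le2n^{-8}$ satisfy
\begin{equation}\label{gram}
\Big|\sum_{j=1}^nx_j\theta'_j\Big|\ge\big(\sqrt{1-c}-n^{-7}\big)|x|\ge\tfrac12|x| .
\end{equation}

{\bf 1$^0$.} {\it The initial point.} We use a known device for approximating a given lattice (see \cite{SVC}). For large $t$, round the entries of $t\Theta^{-1}$ to integers, and replace the zeros just below the diagonal by ones. The resulting matrix $A$ has a minor of order $n-1$ equal to $1$. So the group $A^{-1}\Z^n/\Z^n$ is cyclic. Hence $A^{-1}\Z^n=\Lambda(\z_1)$ for some primitive point $\z_1$. Here we do not require $q_1=1$.

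Write the columns of $A^{-1}$ as $\xi_{a_1}(\y_1),\dots,\xi_{a_1}(\y_n)$. Then $\z_1,\y_1,\dots,\y_n$ is a basis of $\Z^{n+1}$. Since $tA^{-1}\to\Theta$, we can fix $t$ so that the direction of each $\xi_{a_1}(\y_j)$ is within $n^{-10}$ of $\theta_j$.

{\bf 2$^0$.} {\it The chain.} We give each step $\nu$ a label $i(\nu)\in\{1,\dots,n\}$. The sequence of labels consists of rounds numbered $1,2,3,\dots$ Each round is $1,2,\dots,n$, except that round $3k$ omits the label congruent to $k$ modulo $n$. The step at which an omitted label returns is called {\it correcting}. All other steps are {\it ordinary}. The following facts are immediate.

$\bullet$ Two occurrences of a label are at least $n-1$ steps apart.

$\bullet$ At a correcting step, its label last occurred $2n-1$ steps earlier, and every other label occurred within the last $n-1$ steps.

$\bullet$ For each label, at most $3n$ successive occurrences are ordinary.

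Let $\y_j(\nu)$ be the last point $\z_\kappa$ with $\kappa<\nu$ and $i(\kappa)=j$. If there is none, put $\y_j(\nu)=\y_j$. At step $\nu$ write $i=i(\nu)$ and $G_j=\xi_{a_\nu}(\y_j(\nu))$. We shall take
\begin{equation}\label{choice}
w_\nu\in G_i+\sum_{j\ne i}\Z G_j ,
\end{equation}
with $w_\nu=G_i$ at ordinary steps. By induction, $\z_\nu,\y_1(\nu),\dots,\y_n(\nu)$ is then a basis of $\Z^{n+1}$, and $w_\nu$ is primitive. The denominator is defined by
$$
X_\nu\le\frac{q_{\nu+1}}{q_\nu}<X_\nu+1,\qquad X_\nu=\frac{|w_\nu|}{R\rho^\nu},
$$
where $R>0$ is small in terms of the data of 1$^0$. We show by induction that the choices can be made so that
\begin{equation}\label{ind}
X_\nu\ge\tfrac14n^{10},\qquad|u_\nu-\theta_{i(\nu)}|\le n^{-8}.
\end{equation}

Assume (\ref{ind}) for all steps $\kappa<\nu$. For these steps $\mu_\kappa\le4n^{-10}$ and $r_\kappa=R\rho^\kappa(1+O(n^{-10}))$. So the ratio of two successive lengths $|\Delta_\kappa|$ is $O(n^{-10})$. It follows that $|a_\nu-a_1|\le2R$ and
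\begin{equation}\label{err}
\xi_{a_\nu}(\z_\kappa)=q_\kappa(\Delta_\kappa+\dots+\Delta_{\nu-1})=R\rho^\kappa\big(u_\kappa+O(n^{-10})\big)\qquad(\kappa<\nu).
\end{equation}

If $\nu\le n$, then $w_\nu=\xi_{a_\nu}(\y_i)$. As $R$ is small, we have $X_\nu\ge n^{10}$ and $|u_\nu-\theta_i|\le2n^{-10}$.

Let $\nu>n$, and let $\kappa$ be the previous step with label $i$. All the $G_j$ are now of the form (\ref{err}), so their directions are within $2n^{-8}$ of the $\theta_j$. At an ordinary step, (\ref{err}) gives
$$
X_\nu\ge\tfrac12\rho^{1-n}\ge\tfrac14n^{10},\qquad u_\nu=u_\kappa+O(n^{-10}).
$$

Consider a correcting step. Apply (\ref{gram}) to $\theta_i$ and the directions of the $G_j$, $j\ne i$. It shows that the hyperplane $G_i+\sum_{j\ne i}\R G_j$ meets the line $\R\theta_i$ at a point $x\theta_i$, and that
$$
\big|x-|G_i|\big|\le2\big|G_i-|G_i|\theta_i\big|\le4n^{-8}|G_i| .
$$
So $x\ge\frac12R\rho^{\nu-2n+1}$. Rounding the coefficients of the $G_j$, we find $w_\nu$ as in (\ref{choice}) with
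$$
|w_\nu-x\theta_i|\le\sum_{j\ne i}|G_j|\le2nR\rho^{\nu-n+1}\le4n^{-9}x .
$$
Hence $X_\nu\ge\frac14n^{10}$ and $|u_\nu-\theta_i|\le8n^{-9}$.

Thus the deviation from $\theta_i$ is at most $8n^{-9}$ in the first round and at each correcting step. It grows by $O(n^{-10})$ at each of at most $3n$ ordinary steps with label $i$ that follow. So it is always $O(n^{-9})$, and (\ref{ind}) is proved.

Let $\alpha=\lim a_\nu$ and $\zeta_\nu=|\xi_\alpha(\z_\nu)|$. By (\ref{ind}) and (\ref{err}),
\begin{equation}\label{lim}
\zeta_\nu=R\rho^\nu\big(1+O(n^{-10})\big),\qquad\big|\xi_\alpha(\z_\nu)/\zeta_\nu-\theta_{i(\nu)}\big|\le2n^{-8}.
\end{equation}
In particular $\zeta_\nu$ decreases strictly to zero. By (\ref{gram}) every tail of the sequence $w_\nu$ spans $\R^n$. So $\alpha$ is totally irrational by Lemma 2.

{\bf 3$^0$.} {\it The best approximations.} Let $\nu\ge n$, and let $\z=(q,p)$ be an integer point with
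$$
1\le q<q_{\nu+1},\qquad|\xi_\alpha(\z)|\le\zeta_\nu .
$$
We claim that $\z=\z_\nu$. Write
$$
\z=k\z_{\nu+1}+\sum_{j=1}^nk_j\y_j(\nu+1)
$$
with integer coefficients. The $k_j$ are not all zero, since $1\le q<q_{\nu+1}$. Let $i$ and $G_j$ refer to step $\nu+1$. Then
$$
\Big|\sum_{j}k_jG_j\Big|=|\xi_\alpha(\z)-q(\alpha-a_{\nu+1})|\le\zeta_\nu+\zeta_{\nu+1}\le2\zeta_\nu .
$$
By (\ref{gram}) we get $|k_i||G_i|\le4\zeta_\nu$. But $|G_i|\ge\frac12\rho^{2-n}\zeta_\nu>4\zeta_\nu$, so $k_i=0$.

Thus $\z$ is an integer combination of $n$ points $\z_\kappa$, $\kappa\le\nu+1$, with distinct labels. If at least two coefficients were non-zero, (\ref{gram}) and (\ref{lim}) would give
$$
|\xi_\alpha(\z)|^2\ge2\big(\sqrt{1-c}-n^{-7}\big)^2\zeta_{\nu+1}^2=(1+4\varepsilon)(1-\varepsilon)^2\big(1+O(n^{-7})\big)\zeta_\nu^2>\zeta_\nu^2 .
$$
So $\z$ is a positive integer multiple of some $\z_\kappa$ with $\kappa\le\nu$. The bound $|\xi_\alpha(\z)|\le\zeta_\nu$ now forces $\z=\z_\nu$, as claimed.

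It follows that the best approximations to $\alpha$ with $q\ge q_n$ are exactly the points $\z_\nu$, $\nu\ge n$. By (\ref{lim}), the scalar product of the directions of any two of their errors is at least
$$
c-4n^{-8}\ge\frac12-\frac{21\log n}{n}.
$$
Theorem 5 is proved.

\end{document}
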